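# Thermodynamic curvature and a sharp lower bound on complexity growth for black holes with momentum relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic curvature of hyperbolic AdS black holes and of neutral axion black branes is known to diverge where the late-time growth of action or volume complexity vanishes. We extend this correspondence to any number of neutral power-law sources and any choice of fluctuating parameters. We obtain the curvature in closed form, classify its exponents, and find the amplitudes that relate it to the two complexities. An electric charge destroys the correspondence at zero mass and acts as the field conjugate to the action growth. We then prove that static homogeneous black holes with nonpositively curved sections obey $d\mathcal C_V/dt\ge\frac{8\pi TS}{D-1}\tanh(\pi Tt)$ at all times, under energy conditions satisfied by axions and Maxwell fields. The bound is optimal for every value of $Tt$. Its late-time form needs only the dominant energy condition, and it contains two inequalities previously stated without proof.

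## I. Introduction

A black hole has a temperature and an entropy [1], so its equilibrium states can be studied with the metrics of Weinhold and Ruppeiner [2]. Divergences of their scalar curvature mark special states. For example, the Ruppeiner curvature of many black holes grows like $1/T$ near extremality [3].

Holographic complexity probes the interior instead. It is identified either with the volume of a maximal slice (CV) [4] or with the action of the Wheeler–DeWitt patch (CA) [5,6]. Its growth was computed for hyperbolic black holes in Ref. [7], and the action growth of axion black branes in Ref. [8].

Babaei-Aghbolagh, Mohammadzadeh, Mahdavian Yekta and Babaei Velni [9] compared the two subjects for these two families. They found curvature singularities at $M=0$, where the action growth vanishes, and at $T=0$, where the volume growth vanishes. The exponent at $M=0$ was 3, except for one four-dimensional case where it was 2. They proposed the action growth as an order parameter. Their treatment of the volume uses two lower bounds in terms of $M-M_{min}$, for which they give no proof.

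The volume is expected to grow at a rate of order $TS$ [4,10], and this has been examined numerically for hairy black holes [11]. The general theorems on this rate that we know of are upper bounds [12–14]. We are not aware of an earlier general lower bound in terms of $TS$, at late or at finite times.

In Sec. II we establish the correspondence for a general family of sources, classify the exponents, and show how charge modifies it. In Sec. III we allow arbitrary hair and anisotropy, prove the lower bound, and show that it is optimal. We conclude in Sec. IV.

We set $G=1$, $D\ge4$, $d=D-1$ and $n=D-2$. The complexities are normalized as $\mathcal C_A=I_{\rm WDW}$ and $\mathcal C_V={\rm Vol}/L$, with $t=t_L+t_R$. A dot denotes the late-time rate.

## II. AdS black holes with power-law sources

### A. Thermodynamics of the black holes

Consider Einstein gravity with pressure $P=-\Lambda/8\pi=nd/(16\pi L^2)$ and finitely many sources of energy density

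$$\rho_i=c_iX_i^{\alpha_i}r^{-\Delta_i},\qquad c_i,X_i,\Delta_i>0,\quad \alpha_i>1,\quad \Delta_i\ne d .\tag{1}$$

Each has radial pressure $-\rho_i$ and transverse pressure $(\Delta_i/n-1)\rho_i$. The metric is $ds^2=-fdt^2+dr^2/f+r^2dx^adx^a$, where

$$n(r^{n-1}f)'=16\pi r^n\Big(P-\sum_i\rho_i\Big),\qquad f=\frac{r^2}{L^2}-\frac{m}{r^{n-1}}-\frac{16\pi r^2}{n}\sum_i\frac{\rho_i}{d-\Delta_i}.\tag{2}$$

This family includes the following cases.

- Linear axions $\psi_I=\beta x^I$ [15] have $X=\beta$ and $\Delta=\alpha=2$.
- Axions whose Lagrangian is the $j$-th power of the kinetic term [16] have $\Delta=\alpha=2j$.
- A Maxwell field has $\Delta=2n$ and $\alpha=2$.
- A hyperbolic horizon enters $f$ as a fixed source with $16\pi\rho=n(n-1)/r^2$.

Let $\mathcal V$ be the coordinate volume of the horizon. Then $S=\mathcal Vr_h^n/4$, the thermodynamic volume is $V=\mathcal Vr_h^d/d$, and $M=n\mathcal Vm/16\pi$ becomes

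$$M=PV+\sum_iM_i,\qquad M_i=-\frac{d\,V\rho_i(r_h)}{d-\Delta_i}.\tag{3}$$

Here $V\propto S^{s_0}$ and $M_i\propto X_i^{\alpha_i}S^{s_i}$, with $s_0=d/n$ and $s_i=(d-\Delta_i)/n$. Differentiation gives

$$TS=s_0V\Big(P-\sum_i\rho_i\Big),\qquad S^2M_{SS}=\frac{TS}{n}+\frac{d\,V}{n^2}\sum_i\Delta_i\rho_i,\tag{4}$$

with the densities evaluated at $r_h$. In particular $M_{SS}>0$ for $T\ge0$.

### B. Thermodynamic geometry

We let $S$, $P$ and an arbitrary subset $F$ of the $X_i$ fluctuate, so the state space has dimension $N=2+|F|$. We use the metric of Ref. [9],

$$g_{ab}=-\frac MT\,W_{ab},\qquad W_{ab}=\partial_a\partial_bM .\tag{5}$$

In this subsection $\nabla$ and $\Box$ refer to the Weinhold metric $W$.

Since $T=\partial_SM$, the gradient of $T$ is the vector $\partial_S$. Hence

$$|\nabla T|^2=M_{SS},\qquad \nabla M\cdot\nabla T=T,\qquad \Box T=\partial_S\ln\sqrt{|\det W|}.$$

Under a rescaling by $\Omega$ the scalar curvature becomes $\Omega^{-1}[R_W-(N-1)\Box\ln|\Omega|-\frac14(N-1)(N-2)|\nabla\ln|\Omega||^2]$. Taking $\Omega=-M/T$, we obtain

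$$\mathcal R=-\frac{TR_W}{M}+(N-1)\left[\frac{(N-6)T|\nabla M|^2}{4M^3}+\frac{T\big(\Box M-\frac{N-2}2\big)}{M^2}-\frac{\Box T}{M}+\frac{(N+2)M_{SS}}{4TM}\right].\tag{6}$$

This holds for any fundamental equation with $\det W\neq0$. We now evaluate it for Eq. (3).

First, $W$ is a pp-wave. Write $V'=dV/dS$, and for $i\in F$ put $\epsilon_i={\rm sign}\,M_i$. Define

$$du=\sqrt{V'}\,dS,\qquad y_i=\frac{2X_i}{\alpha_i}\sqrt{|\partial_i^2M|},\qquad v=P\sqrt{V'}+\frac1{\sqrt{V'}}\sum_{i\in F}\frac{s_iM_i}{\alpha_iS}.$$

The terms of $W$ that involve $P$ are $2V'dS\,dP+PV''dS^2=2\,du\,d(P\sqrt{V'})$. Up to a multiple of $dS^2$ independent of $P$, the terms that involve $dX_i$ equal $\epsilon_idy_i^2+2\,dS\,d(s_iM_i/\alpha_iS)$. Therefore

$$W=2\,du\,dv+\sum_{i\in F}\epsilon_i\,dy_i^2+H(u,y)\,du^2\tag{7}$$

for some function $H$. The only possibly nonzero Ricci component is $R_{uu}$, and $W^{uu}=0$, so $R_W=0$. For the Reissner–Nordström–AdS black hole this vanishing was noticed in Ref. [17].

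Next, $|\det W|=V'^2\prod_{i\in F}|\partial_i^2M|$ never vanishes, and it gives

$$\Box T=\frac\sigma S,\qquad \sigma=\frac1n+\frac12\sum_{i\in F}s_i .$$

Finally, set $\delta_i=\Delta_i/d$, and let $\eta_i=1/(\alpha_i-1)$ for $i\in F$ and $\eta_i=-1$ otherwise. Solving $W_{ab}Z^b=\partial_aM$ for $Z=\nabla M$ gives

$$Z^S=\frac S{s_0},\qquad Z^i=\eta_i\delta_iX_i,\qquad V'Z^P=T-M_{SS}Z^S-\sum_{i\in F}M_{Si}Z^i .$$

In particular $\partial_PZ^P=1/s_0$. From $|\nabla M|^2=Z^a\partial_aM$ and $\Box M=\partial_aZ^a+Z^a\partial_a\ln\sqrt{|\det W|}$ we find

$$|\nabla M|^2=\frac{2TS}{s_0}-\frac{S^2M_{SS}}{s_0^2}+\sum_{i\in F}(1+\eta_i)\delta_i^2M_i=\frac{n+d}{d}M+\frac E{d^2},$$

$$\Box M=\frac{n+d}d+\frac12\sum_{i\in F}(1+\eta_i\delta_i),$$

where

$$E=\sum_i\Delta_i(\eta_i\Delta_i-n)M_i .\tag{8}$$

Substitution in Eq. (6) yields the curvature in closed form:

$$\boxed{\;\mathcal R=(N-1)\left[\frac{(N-6)\,TE}{4d^2M^3}+\frac{b\,T}{M^2}-\frac{\sigma}{SM}+\frac{(N+2)M_{SS}}{4TM}\right]}\tag{9}$$

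with $b=\frac1{4d}\sum_{i\in F}(n+d+2\eta_i\Delta_i)$. As a check, take one fluctuating axion parameter in $D=4$. Then $E=0$, $b=\sigma=3/4$, and

$$\mathcal R=\frac{(3PV+2M_1)(2PV-M_1)}{2S^2TM^2},$$

which agrees with Ref. [9].

Equation (9) shows that $\mathcal R$ can be singular only at $T=0$ or $M=0$. At $T=0$ with $M\ne0$ the pole is simple, because $M_{SS}>0$. At $M=0$ with $T>0$ the result is as follows.

*The pole has order exactly 2 if $N=6$. It also has order exactly 2 if every source fluctuates and satisfies $\Delta_i=n(\alpha_i-1)$. In all other cases it has order 3 on an open dense subset of the hypersurface $M=0$.*

To prove this, note that the hypersurface is the graph $P=-\sum_iM_i/V$ over an open set of the remaining variables. The function $E$ is independent of $P$. Once fixed sources with equal $\Delta_i$ are merged, it is a sum of linearly independent monomials. It therefore vanishes on an open set only if $\eta_i\Delta_i=n$ for every $i$, which is impossible for a fixed source. In both exceptional cases the cubic term is absent and $F$ is nonempty, so $b>0$.

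For linear axions the condition $\Delta=n(\alpha-1)$ reads $D=4$, which explains the exceptional case of Ref. [9]. The exponent also depends on the choice of variables. If $X=\beta^{2n/D}$ is used in place of $\beta$, it equals 2 in every dimension. Thus it does not label a universality class of the black hole itself.

### C. Complexity

Call a source *neutral* if $\Delta_i<d$ and its on-shell Lagrangian is $-\rho_i$. Examples are axions with $2j<d$ and the curvature of a hyperbolic horizon. In this subsection all sources are neutral, and at least one is present.

The late-time action growth consists of bulk, joint and surface terms [6,7]:

$$\frac{16\pi}{\mathcal V}\dot{\mathcal C}_A=\int_{r_0}^{r_h}r^n(R-2\Lambda+16\pi\mathcal L)\,dr+r^nf'\big|_{r_h}-B .\tag{10}$$

If there is an inner horizon, $r_0=r_-$ and $B=r^nf'|_{r_-}$. Otherwise $r_0=0$ and $B=\lim_{r\to0}(r^nf'+2nr^{n-1}f)$.

We have $r^nR=-(r^nf')'-n(r^{n-1}f)'$, so by Eq. (2) the integrand equals $-(r^nf')'$. For $M\ge0$ the function $f/r^2$ is increasing, there is no inner horizon, and the right side of Eq. (10) equals $2nm$. For $M<0$ the function $f$ is positive near $r=0$, there is an inner horizon, and all terms cancel. Hence

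$$\dot{\mathcal C}_A=2\max(M,0),\tag{11}$$

which extends the results of Refs. [7,8] for $\Delta=2$.

The volume grows at the rate $\dot{\mathcal C}_V=(\mathcal V/L)\max r^n\sqrt{-f}$, where the maximum is taken over the interior [4,7]. This is positive for $T>0$.

At $T=0$ we have $\sum_i\rho_i=P$ on the horizon. Let $\bar\Delta=\sum_i\Delta_i\rho_i/P$ there. Differentiating Eq. (2) gives $f''(r_h)=d\bar\Delta/L^2$. Near extremality the two horizons merge and $f$ is quadratic between them to leading order, so

$$\dot{\mathcal C}_V=8\pi TS\sqrt{\frac{2}{d\bar\Delta}}\;\big(1+O(T)\big).\tag{12}$$

Also $M=\sum_i\delta_iM_i<0$ at $T=0$, so the two singular sets are disjoint. We have established the following correspondence.

*For any neutral sources and any set $F$, the curvature is singular exactly where $\dot{\mathcal C}_V$ vanishes and at the boundary of the region where $\dot{\mathcal C}_A$ vanishes.*

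Equations (4), (9), (11) and (12) also fix the amplitudes:

$$\lim_{T\to0}S\,\mathcal R\,\dot{\mathcal C}_V=\frac{2\pi(N-1)(N+2)\sqrt{2d\bar\Delta}}{n^2}\,\frac{PV}{M},\qquad \lim_{M\to0^+}\mathcal R\,\dot{\mathcal C}_A^3=\frac{2(N-1)(N-6)}{d^2}\,TE .\tag{13}$$

In the two exceptional cases, $\mathcal R\,\dot{\mathcal C}_A^2\to4(N-1)bT$. For the black holes of Ref. [9] the first limit is the pure number $-2\pi(N-1)(N+2)(d-2)\sqrt d/n^2$.

### D. Complexity with electric charge

Now add an electric field, which contributes $q^2/r^{2n-2}$ to $f$. There is then always an inner horizon. The electric Lagrangian is $+\rho$, so Eq. (10) gives the familiar result [7,8]

$$\dot{\mathcal C}_A=\frac{n\mathcal V}{8\pi}\,q^2\big(r_-^{1-n}-r_h^{1-n}\big)>0\qquad(T>0).\tag{14}$$

Equations (9) and (12) remain valid. Thus the correspondence at $T=0$ survives. At $M=0$ and $T>0$ it fails for every $q\ne0$, since the curvature still diverges and neither growth rate vanishes.

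The failure has a scaling form. For the black holes of Ref. [9] with charge added,

$$f=\frac{r^2}{L^2}-c-\frac m{r^{n-1}}+\frac{q^2}{r^{2n-2}},$$

where $c=1$ or $c=\beta^2/[2(D-3)]$. Keep $c$ and $L$ fixed, and put $h=c\,(n\mathcal Vq/8\pi)^2$ and $\Psi=n\mathcal Vq^2r_-^{1-n}/8\pi$. The equation $f(r_-)=0$ is then exactly

$$\Psi^2-2M\Psi=h\Big(1-\frac{r_-^2}{cL^2}\Big).$$

As $(m,q)\to0$, the polynomial $r^{2n-2}f$ tends to $r^{2n-2}(r^2/L^2-c)$. Hence $r_h\to L\sqrt c$ and $r_-\to0$. Since $\dot{\mathcal C}_A=\Psi[1-(r_-/r_h)^{n-1}]$, we obtain, along any approach to $M=h=0$,

$$\dot{\mathcal C}_A=\Big(M+\sqrt{M^2+h}\Big)\big(1+o(1)\big).\tag{15}$$

This is an equation of state for the order parameter proposed in Ref. [9], with $h\propto q^2$ as the conjugate field. The action growth is $2M$ for $h=0<M$, it is $h/(2|M|)$ at small field for $M<0$, and it is $h^{1/2}$ at $M=0$. The order-parameter, susceptibility and critical-isotherm exponents are therefore $1$, $1$ and $2$.

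## III. Homogeneous black holes with momentum relaxation

### A. Field equations and energy conditions

We now drop the assumptions of isotropy and power-law matter. Consider a static, asymptotically AdS solution of Einstein's equations,

$$ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+\gamma_{ab}(r)e^ae^b ,\tag{16}$$

where each section $\gamma(r)$ is homogeneous, with area $A(r)$ and scalar curvature $R_\gamma(r)$. The form $g_{tt}g_{rr}=-1$ is a choice of radial coordinate. At the outer horizon $f'=2\kappa=4\pi T>0$ and $A=A_h=4S$. As usual, $\mathcal C_V$ is evaluated on slices that share the spatial symmetry.

Define

$$U=fA^2,\qquad z=\int_{r_h}^rA\,dr,\qquad \lambda=\frac dL,\qquad \Pi_*=\frac{\kappa A_h}{\lambda}=\frac{8\pi LTS}{d}.$$

Then $U=0$ and $U_z=2\kappa A_h$ at $z=0$. We assume that the interior is regular down to a final slice, meaning a first zero $z_f<0$ of $U_z$. By Rolle's theorem this holds whenever $U\to0$ at the end of the interior, as it does at an inner horizon or a Kasner singularity.

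The trace of the Ricci tensor along a surface of constant $r$ is

$$R^t{}_t+R^a{}_a=-\frac{(Af')'}{2A}+R_\gamma-\frac{(fA')'}A=R_\gamma-\tfrac12U_{zz}.$$

Let $\Theta_{\mu\nu}$ be the matter stress tensor and $\Theta$ its trace. Einstein's equations give one equation, valid on both sides of the horizon:

$$\tfrac12U_{zz}=\lambda^2-\Xi,\qquad \Xi=-R_\gamma-\frac{8\pi}{n}\big(n\,\Theta^r{}_r+\Theta\big).\tag{17}$$

Our main hypothesis is $\Xi\ge0$. Its geometric part satisfies $-R_\gamma\geq 0$ for planar sections, isotropic or not, and for hyperbolic sections. The same is true for every left-invariant metric on a solvable group [18], which includes helical lattices.

For the matter part there are two useful criteria.

- **Inside the horizon**, $r$ is timelike and $n\Theta^r{}_r+\Theta=\sum_{j=1}^d(p_j-\rho)$, where $\rho$ and $p_j$ are the energy density and pressures. This is nonpositive under the dominant energy condition.
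- **On either side**, write the Lagrangian of a $p$-form field strength as $-\frac12(h_r+h_\perp)$, where $h_r$ collects the components with a radial index. It contributes $(p-1)h_r-(d-p)h_\perp$. This is nonpositive for time-independent scalars, including axions, for radial electric fields, and for magnetic fields threading the sections. Positive dilaton couplings do not change the sign. A scalar potential $\mathcal U$ contributes $-2d\,\mathcal U$.

A potential that takes negative values can be handled if it is bounded below. Absorbing its lower bound into $\Lambda$ defines a radius $L_*<L$, and the bounds below then hold with an extra factor $L_*/L$.

### B. Volume complexity at late times

Multiplying Eq. (17) by $U_z$ and integrating gives

$$\tfrac14U_z^2=\lambda^2(\Pi_*^2+U)+\int_z^0\Xi\,U_z\,dz .\tag{18}$$

Since $U_z>0$ on $(z_f,0]$, the integral is nonnegative there when $\Xi\ge0$. At $z=z_f$ the left side vanishes, so $-U(z_f)\ge\Pi_*^2$. The late-time rate is $L^{-1}\max\sqrt{-U}$, which proves the following bound.

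*If $\Xi\ge0$ between the horizon and the final slice, and in particular if $R_\gamma\le0$ and the dominant energy condition holds there, then*

$$\boxed{\;\dot{\mathcal C}_V\ge\frac{8\pi}{D-1}\,TS\;}\tag{19}$$

Equality requires $\Xi=0$ throughout that region, and it is attained by the planar Schwarzschild–AdS black hole. Combining homogeneity, nonpositive curvature and an energy condition in this way follows the idea of Wald's cosmic no-hair argument [19].

With the definitions of Ref. [9], $M-M_{min}=nTS/d$ for hyperbolic black holes and $M-M_{min}=nTS/(d-2)$ for axion branes. The two inequalities stated there,

$$\dot{\mathcal C}_V\ge\frac{8\pi}{n}(M-M_{min})\qquad\text{and}\qquad\dot{\mathcal C}_V\ge\frac{8\pi}{n}\,\frac{d-2}{d}\,(M-M_{min}),$$

are thus both special cases of Eq. (19). The first also follows if $M_{min}$ is taken to be the extremal mass at fixed $L$, as in Ref. [7]. Indeed, $TS/d-M/n=\mathcal Vr_h^{d-2}/(8\pi d)$ increases with $r_h$ and equals $-M_{min}/n$ at extremality.

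The bound also ties the volume growth to the curvature when no explicit solution is known. Suppose that the fundamental equation is smooth at an extremal state where $M$, $M_{SS}$ and $\det W$ are nonzero. Then Eqs. (6) and (19) give

$$\liminf_{T\to0}|\mathcal R|\,\dot{\mathcal C}_V\ge\frac{2\pi(N-1)(N+2)}{d}\left|\frac{SM_{SS}}M\right| .\tag{20}$$

### C. Volume complexity at all times

Now assume that $\Xi\ge0$ and the null energy condition hold for all $z\ge z_f$. We need three comparisons.

First, $r$ is an affine parameter on radial null geodesics, so the Raychaudhuri equation gives $(A^{1/n})''\le0$. A concave function that stays positive as $r\to\infty$ is nondecreasing. Hence

$$A\le A_h\quad(z\le0),\qquad A\ge A_h\quad(z\ge0).\tag{21}$$

Second, integrating Eq. (17) twice gives

$$0<U\le U_0\equiv2\kappa A_hz+\lambda^2z^2\qquad(z>0).\tag{22}$$

Third, Eq. (18) gives

$$U_z\ge2\lambda\sqrt{\Pi_*^2+U}\qquad(z_f<z\le0,\ \ U>-\Pi_*^2).\tag{23}$$

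Take $t_L=t_R=t/2>0$. An extremal slice has a conserved momentum $\Pi$, and its volume satisfies $d{\rm Vol}/dt=\Pi$ [4,7]. For $\Pi>0$ it turns in the future interior, at the first point $z_\Pi$ where $U=-\Pi^2$. Its boundary time is

$$\frac t2=\lim_{\epsilon\to0}\left[\int_{z_\Pi}^{-\epsilon}\frac{\Pi A\,dz}{(-U)\sqrt{\Pi^2+U}}-\int_\epsilon^\infty\frac{\Pi A\,dz}{U\sqrt{\Pi^2+U}}\right].\tag{24}$$

The maximal slice does have $\Pi>0$. The value $\Pi=0$ gives $t=0$. A slice with $\Pi<0$ passes through the past interior, so it crosses the surface $t=0$ in each exterior. Reflecting the part between the two crossings under $t\to-t$ preserves the volume and creates corners. Cutting a corner of a spacelike curve in a two-dimensional Lorentzian geometry lengthens it, so this slice was not maximal.

If $\Pi\ge\Pi_*$, the bound (26) below is immediate. Suppose that $0<\Pi<\Pi_*$. Then $z_\Pi>z_f$, because $-U(z_f)\ge\Pi_*^2$.

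In the first integral of Eq. (24), we change variable to $u=U(z)$ and use Eqs. (21) and (23). This bounds it from above. In the second integral, we replace $A$ by $A_h$ and $U$ by $U_0$, which bounds it from below by Eqs. (21) and (22). We then change variable to $u=U_0(z)$, for which $du/dz=2\lambda\sqrt{\Pi_*^2+u}$.

The two cutoffs satisfy $-U(-\epsilon)/U_0(\epsilon)\to1$. The estimates therefore combine into a principal value:

$$t\le-\frac{\Pi A_h}{\lambda}\;{\rm p.v.}\!\int_{-\Pi^2}^\infty\frac{du}{u\sqrt{(u+\Pi^2)(u+\Pi_*^2)}} .$$

With $y^2=(u+\Pi^2)/(u+\Pi_*^2)$, the integral becomes

$${\rm p.v.}\!\int_0^1\frac{2\,dy}{\Pi_*^2y^2-\Pi^2}=-\frac{2}{\Pi\,\Pi_*}\,{\rm artanh}\frac{\Pi}{\Pi_*}.$$

Consequently

$$t\le\frac2\kappa\,{\rm artanh}\frac\Pi{\Pi_*},\tag{25}$$

which proves our main bound.

*If $\Xi\ge0$ and the null energy condition hold from the final slice to the boundary, then for every $t>0$*

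$$\boxed{\;\frac{d\mathcal C_V}{dt}\ge\frac{8\pi TS}{D-1}\tanh(\pi Tt),\qquad \mathcal C_V(t)-\mathcal C_V(0)\ge\frac{8S}{D-1}\ln\cosh(\pi Tt)\;}\tag{26}$$

The argument applies to every maximizing slice. If two branches exchange dominance, the first inequality holds for both one-sided derivatives. The right sides depend only on $T$, $S$ and $D$, whatever the charges, hair or strength of momentum relaxation. The function $\tanh(\pi Tt)$ is the growth law of Jackiw–Teitelboim gravity [20], which appears here as a lower bound at every temperature.

### D. Optimality

For the sources of Sec. II,

$$\Xi=\frac{8\pi}n\sum_i(2d-\Delta_i)\rho_i ,$$

and the null energy condition holds. Equation (26) therefore applies whenever all $\Delta_i\le2d$. This covers every hyperbolic black hole and every Einstein–Maxwell–axion brane considered above.

Take a single source with $\Delta=2d$, that is, axions with $j=D-1$. Then $\Xi=0$ and $U=U_0$, so Eq. (19) is an equality at every temperature.

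To treat finite times, put $w=1+\lambda^2z/(\kappa A_h)$, $x=\Pi/\Pi_*$ and $\varepsilon=\kappa L^2/(d\,r_h)\le\frac12$. Then

$$U=\Pi_*^2(w^2-1),\qquad A/A_h=[1+\varepsilon(w-1)]^{n/d},$$

and Eq. (24) reads

$$\frac{\kappa t}2=-{\rm p.v.}\!\int_{\sqrt{1-x^2}}^\infty\frac{x\,(A/A_h)\,dw}{(w^2-1)\sqrt{w^2-1+x^2}} .$$

With $A=A_h$ the right side equals ${\rm artanh}\,x$. Since $|A/A_h-1|\le\varepsilon|w-1|$, the correction is at most

$$\varepsilon\int_{\sqrt{1-x^2}}^\infty\frac{x\,dw}{(w+1)\sqrt{w^2-1+x^2}}=\varepsilon\,{\rm artanh}\,x .$$

These black holes therefore satisfy

$$\tanh(\pi Tt)\le\frac{D-1}{8\pi TS}\,\frac{d\mathcal C_V}{dt}\le\tanh\frac{\pi Tt}{1-\varepsilon}.\tag{27}$$

Approaching extremality at fixed $r_h$ sends $\varepsilon\to0$. Under the hypotheses of Sec. III C, Eq. (26) thus cannot be improved at any value of $Tt$.

The sign condition on $\Xi$ cannot be dropped. If $\Xi<0$ throughout the interior, $U$ is strictly convex, its minimum lies at $z_f$, and Eq. (18) reverses the inequality (19). This happens for spherical Schwarzschild–AdS black holes and for axions with $j>D-1$. The pure power-law axion model therefore obeys the bound if and only if $j\le D-1$.

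## IV. Conclusion

The correspondence between thermodynamic curvature and complexity found in Ref. [9] holds for arbitrary neutral power-law sources and any number of fluctuating parameters, with the amplitudes (13). Its two parts behave differently. The pole at zero mass comes from the factor $M$ in the metric (5), its order depends on the chosen variables, and it no longer marks a zero of complexity growth once charge is present. The transition in the action growth is then rounded according to Eq. (15). The pole at zero temperature is simple and survives the addition of charge.

For the volume complexity we proved the optimal lower bound (26), which holds at all times and does not require the solution to be known. Its late-time form shows that, among static homogeneous black holes with nonpositively curved sections and matter obeying the dominant energy condition, planar Schwarzschild–AdS has the slowest growth at given $TS$. The proof uses homogeneity, and we have not established the bound for lattices with an inhomogeneous metric.
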